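\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.5cm}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Flat path structures on closed hyperbolic three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there exist closed hyperbolic three-manifolds with a flat path
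structure, that is, locally modelled on the flag space of $\SL(3,\R)$, and that
they fall into infinitely many commensurability classes. This follows from a
necessary and sufficient condition, expressed by signs on the limit set, for the
closed manifold uniformized by a virtually free Anosov subgroup of $\SL(3,\R)$ to
be hyperbolic. We also prove that a random Schottky group of rank $d$ satisfies
the condition with probability $1-O(1/d)$.

Keywords: Path structures, Flag structures, Hyperbolic three-manifolds, Anosov
subgroups.
\end{abstract}

\section{Introduction}

Two line fields on a 3-manifold which span a contact distribution form a path
structure. The structure is flat when its Cartan curvatures vanish. It is then
locally modelled on the space $X$ of pairs $(x,\xi)$, where $x$ is a point of
$\R P^2$ and $\xi$ is a line through $x$, with changes of charts in $\SL(3,\R)$.
Flat path structures are also called flag structures.

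Falbel, Mion-Mouton and Veloso \cite{FMV} proved that a locally homogeneous path
structure which is not flat has finite isotropy and is modelled on a three
dimensional Lie group, and they listed the models. A closed hyperbolic manifold
cannot carry any of those. It remains to understand the flat case, and Falbel and
Mion-Mouton raise in \cite[section 1.1]{FM} the problem of the existence of a flat
path structure on a closed hyperbolic 3-manifold. A non-compact example of finite
volume had been found by Falbel and Santos Thebaldi \cite{FT}. We solve this
problem.

\begin{thm}\label{thm:existence}
There exist closed hyperbolic 3-manifolds which admit a flat path structure. There
are infinitely many pairwise incommensurable ones, and they can be chosen to be
rational homology spheres.
\end{thm}

The structures come from Anosov subgroups, which we recall in section
\ref{section:flat}. Such a subgroup $\Gamma\subset\SL(3,\R)$ has a limit set
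$\Lambda\subset X$ and acts properly and cocompactly on an open set
$\Omega\subset X$. When the action is free, $M_\Gamma=\Omega/\Gamma$ is a closed
manifold with a flat path structure. By a theorem of Canary and Tsouvalas
\cite{CT}, $\Gamma$ is virtually a surface group or a free group. Surface groups
were treated by Barbot \cite{Ba} and give Seifert manifolds. Mion-Mouton \cite{MM}
described $M_\Gamma$ for Schottky groups as the result of gluings along surfaces of
genus two, and these gluings were generalized in \cite{FM}. The geometric type of
the resulting manifolds is not determined in those works.

In section \ref{section:tori} we determine exactly which virtually free Anosov
subgroups give hyperbolic manifolds. Let $\gamma\in\Gamma$ have infinite order.
Write points as columns and lines as rows in a basis of eigenvectors of $\gamma$,
ordered by decreasing modulus of the eigenvalues, and put
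\begin{equation}\label{eq:signs}
\delta(x)=\sign(x_1x_3),\qquad \epsilon(\xi)=\sign(\xi_1\xi_3).
\end{equation}
Let $\Lambda_\gamma$ be the limit set with the attracting and repelling flags of
$\gamma$ removed. Both signs are non-zero on $\Lambda_\gamma$.

\begin{dfn}\label{dfn:degenerate}
The element $\gamma$ is degenerate in $\Gamma$ if one of the following holds:
\begin{enumerate}
\item $\delta$ is constant on $\Lambda_\gamma$;
\item $\epsilon$ is constant on $\Lambda_\gamma$;
\item $\epsilon=-\delta$ on $\Lambda_\gamma$, and $(\xi x)\,\xi_1x_1>0$ whenever
$x$ is the point of a flag of $\Lambda_\gamma$, $\xi$ is the line of a flag of
$\Lambda_\gamma$ and $\delta(x)=\epsilon(\xi)$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{thm:criterion}
Let $\Gamma\subset\SL(3,\R)$ be an Anosov subgroup which is virtually free, is not
virtually cyclic, and acts freely on $\Omega$. Then $M_\Gamma$ is connected and
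irreducible. It is hyperbolic if and only if $\Gamma$ has no degenerate element.
\end{thm}

The proof takes place in the complement of the attracting and repelling sets of
$\gamma$ in $X$. This is the product of a surface of genus two with $\R$, and in
section \ref{section:surface} we show that the signs \eqref{eq:signs} locate the
leaves of the two line fields in this product. The idea of studying tori in a
larger manifold fibered by circles is borrowed from the proof that a filling
geodesic has hyperbolic complement in the unit tangent bundle (see \cite{FH}). A
lemma on the fundamental group of $\Omega$ is postponed to appendix
\ref{section:appendix}.

If $\Gamma$ lies in $\SO(2,1)$, all its elements of infinite order satisfy
condition 1. If it lies in the reducible $\SL(2,\R)$, they all satisfy condition 3.
In section \ref{section:examples} we show that these classical cases are not
typical. We first prove Theorem \ref{thm:existence} with explicit groups generated
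by two rotations. We then prove that most Schottky groups of large rank give
hyperbolic manifolds:

\begin{thm}\label{thm:random}
Choose $2d$ flags $y_1^\pm,\dots,y_d^\pm$ independently, according to the
$\SO(3)$-invariant probability on $X$. With probability $1-O(1/d)$ the following
holds. If $h_i$ is any loxodromic element with attracting flag $y_i^+$ and
repelling flag $y_i^-$, and if $n_1,\dots,n_d$ are large enough, then
$\Gamma=\gen{h_1^{n_1},\dots,h_d^{n_d}}$ is a free Anosov subgroup and $M_\Gamma$
is a closed hyperbolic manifold.
\end{thm}

Hyperbolic geometry was the only one of Thurston's geometries without a known
closed example (see the table in section \ref{subsection:table}).

\begin{cor}\label{cor:eight}
Each of the eight geometries of Thurston has a closed manifold which admits a flat
path structure.
\end{cor}

For CR structures, the analogue of the first assertion of Theorem
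\ref{thm:existence} is a theorem of Schwartz \cite{Sch}, who used a complex
hyperbolic triangle group. We do not know whether every closed hyperbolic
3-manifold has a finite cover with a flat path structure.

\section{Flat path structures and Anosov subgroups}\label{section:flat}

\subsection{The flag space}

A flag is a pair $y=(x,\xi)$ of a non-zero column and a non-zero row, each defined
up to scale, with $\xi x=0$. The group $\SL(3,\R)$ acts by
$g(x,\xi)=(gx,\xi g^{-1})$. The projections $\pi_\alpha(x,\xi)=x$ and
$\pi_\beta(x,\xi)=\xi$ are circle bundles. Their fibers $\alpha(x)$ and
$\beta(\xi)$ are the leaves of the path structure of $X$. As in \cite{MM}, the
\emph{bouquet} of $y$ is
$$
B(y)=\alpha(x)\cup\beta(\xi).
$$
Two flags $(x,\xi)$ and $(x',\xi')$ are \emph{transverse} if $\xi x'\neq0$ and
$\xi'x\neq0$. This means that their bouquets are disjoint.

\begin{lemma}\label{lemma:bouquet}
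The manifold $X$ is orientable and irreducible. A subset of $X$ whose path
components have abelian fundamental groups contains no bouquet.
\end{lemma}

\Pf
The group $\SO(3)$ is transitive on $X$, and the stabilizer of $y=(x,\xi)$ is
generated by the half-turns about the orthogonal axes $x$ and $\xi$. Hence
$X=S^3/Q_8$, where $Q_8$ is the quaternion group. The circles $\alpha(x)$ and
$\beta(\xi)$ are the orbits of $y$ under the rotations about these two axes. They
represent lifts of the two half-turns, which generate $Q_8$. So $\pi_1(B(y))$ maps
onto the non-abelian group $\pi_1(X)$.
\EPf

An element $\gamma\in\SL(3,\R)$ is \emph{loxodromic} if its eigenvalues have
distinct moduli. In an eigenbasis ordered by decreasing modulus, its attracting
flag $\gamma^+$ and its repelling flag $\gamma^-$ are
$$
y^+=(e_1,e_3^*),\qquad y^-=(e_3,e_1^*).
$$
A flag is transverse to $y^+$ when $x_3\xi_1\neq0$, and to $y^-$ when
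$x_1\xi_3\neq0$. The positive powers of $\gamma$ converge to $y^+$ uniformly on
compact sets of flags transverse to $y^-$.

Any transverse pair of flags is $(y^+,y^-)$ in some basis, and so defines signs
$\delta$ and $\epsilon$ by \eqref{eq:signs}. Another choice of the basis preserves
both signs or reverses both. The product $\delta\epsilon$ is the sign of the triple
ratio of \cite{FG}. Observe that Definition \ref{dfn:degenerate} does not depend on
the basis, and that degeneracy is unchanged if $\gamma$ is replaced by a conjugate
in $\Gamma$ or by a non-zero power.

\subsection{Anosov subgroups}

Anosov subgroups were introduced in \cite{La,GW}. We use the equivalent definition
of \cite{KLP2,BPS}: a finitely generated subgroup $\Gamma\subset\SL(3,\R)$ is
\emph{Anosov} if the ratio $\sigma_1(\gamma)/\sigma_2(\gamma)$ of the two largest
singular values grows at least exponentially with the word length of $\gamma$. We
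assume that $\Gamma$ is not virtually cyclic. The following facts are proved in
those references and in \cite{KLP1}.

\begin{itemize}
\item The group $\Gamma$ is word hyperbolic and its elements of infinite order are
loxodromic. The closure $\Lambda$ of the set of their attracting flags is
homeomorphic to $\partial\Gamma$. Distinct flags of $\Lambda$ are transverse.
\item The action of $\Gamma$ on
$$
\Omega=X\setminus\bigcup_{y\in\Lambda}B(y)
$$
is properly discontinuous and cocompact.
\end{itemize}

\subsection{Tori in three-manifolds}

An embedded torus is called \emph{incompressible} if its fundamental group
injects. We will use three classical results.

\begin{itemize}
\item[(T1)] In an orientable irreducible 3-manifold, an embedded torus is
incompressible, or bounds a solid torus, or lies in a ball. This follows from the
loop theorem.
\item[(T2)] If $\Sigma$ is a closed orientable surface of genus two, an
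incompressible torus in $\Sigma\times S^1$ is ambient isotopic to $c\times S^1$,
for an essential simple closed curve $c$ (Waldhausen, see \cite[chapter VI]{Ja}).
\item[(T3)] A closed orientable irreducible 3-manifold with first Betti number at
least two and with no incompressible torus is hyperbolic. This is Thurston's
theorem for Haken manifolds \cite{Th,Ka} combined with the torus theorem \cite{Ja};
the Betti number excludes small Seifert manifolds. Moreover, a closed 3-manifold
with a hyperbolic finite cover is hyperbolic \cite{GMT}.
\end{itemize}

\section{The surface of a loxodromic element}\label{section:surface}

In this section $\gamma=\diag(\lambda_1,\lambda_2,\lambda_3)$ with
$\lambda_1>\lambda_2>\lambda_3>0$, so that $\gamma^t$ is defined for $t\in\R$. Put
$$
\Omega_\gamma=X\setminus\big(B(y^+)\cup B(y^-)\big).
$$

\subsection{A cross-section}

It is proved in \cite{MM} that $\Omega_\gamma$ is the product of a surface of genus
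two with $\R$. We need an explicit surface. Define
$$
f(x,\xi)=\frac{x_1^2-x_3^2}{|x|^2}+\frac{\xi_3^2-\xi_1^2}{|\xi|^2},
$$
and let $\Sigma=\{f=0\}$, $H^+=\{f\geq0\}$ and $H^-=\{f\leq0\}$.

\begin{prop}\label{prop:section}
The set $\Sigma$ is a closed orientable surface of genus two, and
$(y,t)\mapsto\gamma^ty$ is a diffeomorphism from $\Sigma\times\R$ onto
$\Omega_\gamma$. As $t\to+\infty$, the compact sets $\gamma^tH^+$ decrease to
$B(y^+)$.
\end{prop}

\Pf
Along the flow $\gamma^t$, the derivative of $x_i^2/|x|^2$ is
$$
2\,\frac{x_i^2}{|x|^2}\Big(\log\lambda_i-\sum_j\frac{x_j^2}{|x|^2}\log\lambda_j\Big).
$$
So the first term of $f$ has positive derivative unless $x$ is a coordinate vector.
The same holds for the second term and $\xi$. Thus $f$ has positive derivative away
from the six fixed flags.

As $t\to+\infty$, the flag $\gamma^t(x,\xi)$ tends to $(e_i,e_j^*)$, where $i$ is
the first index with $x_i\neq0$ and $j$ is the last index with $\xi_j\neq0$. The
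value of $f$ at this limit is at least $1$ unless $i=3$ or $j=1$, that is, unless
$(x,\xi)\in B(y^-)$. In the same way, $f\leq-1$ at the limit for $t\to-\infty$
unless $(x,\xi)\in B(y^+)$. Also $\pm f\geq1$ on $B(y^\pm)$. Therefore
$\Sigma\subset\Omega_\gamma$, and each orbit in $\Omega_\gamma$ crosses $\Sigma$
once and transversally. This gives the diffeomorphism and the last assertion.

The surface $\Sigma$ is two-sided, hence orientable. It is connected because
$\Omega_\gamma$ is the complement of a graph. The Euler characteristic with compact
supports of $\Omega_\gamma$ is $-\chi(\Sigma)=\chi(X)-2\chi(B(y^+))=2$.
\EPf

From now on we identify $\Omega_\gamma$ with $\Sigma\times\R$, and
$\Omega_\gamma/\gen\gamma$ with $\Sigma\times S^1$.

\subsection{Four circles}

The surface $\Sigma$ contains the circles
$$
a^\pm=\alpha([1:0:\pm1]),\qquad b^\pm=\beta([1:0:\pm1]).
$$
The circles $a^+$ and $b^-$ meet transversally at one point, and so do $a^-$ and
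$b^+$. There is no other intersection. So $a^+\cup b^-$ and $a^-\cup b^+$ have
disjoint neighbourhoods which are one-holed tori. As $\Sigma$ has genus two, the
complement $\Sigma_0$ of the four circles is an open annulus. Its core $s$ cuts
$\Sigma$ into two one-holed tori
$$
\Sigma^+\supset a^+\cup b^-,\qquad \Sigma^-\supset a^-\cup b^+ .
$$

\begin{lemma}\label{lemma:curves}
\begin{enumerate}
\item If $x_1x_3\neq0$, then $\alpha(x)$ lies in $\Omega_\gamma$ and is isotopic
there to $a^{\delta(x)}$. If $\xi_1\xi_3\neq0$, then $\beta(\xi)$ lies in
$\Omega_\gamma$ and is isotopic there to $b^{\epsilon(\xi)}$.
\item An essential simple closed curve of $\Sigma$ which has geometric intersection
number zero with $a^+,a^-,b^+$ and $b^-$ is isotopic to $s$.
\end{enumerate}
\end{lemma}

\Pf
The condition $x_1x_3\neq0$ says that $x$ is on neither of the lines of $y^+$ and
$y^-$, so $\alpha(x)$ misses their bouquets. Each of the sets $\{x_1x_3>0\}$ and
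$\{x_1x_3<0\}$ is connected in $\R P^2$, which gives the isotopy. The case of
$\beta(\xi)$ is dual. For the second assertion, the four circles are pairwise in
minimal position, so the curve can be isotoped off all of them at once. It then
lies in the annulus $\Sigma_0$.
\EPf

\subsection{A linking number}

For disjoint closed curves $C$ and $C'$ in $\Sigma\times\R$, let
$\lk(C,C')\in\Z/2\Z$ be the intersection number of $C'$ with the proper
half-cylinder $(\gamma^tC)_{t\geq0}$. It is invariant under homotopies which keep
$C$ and $C'$ disjoint. It vanishes if $C$ and $C'$ have disjoint projections to
$\Sigma$.

\begin{lemma}\label{lemma:link}
If $\delta(x)=\epsilon(\xi)\neq0$ and $(\xi x)\,\xi_1x_1<0$, then
$\lk(\alpha(x),\beta(\xi))=1$.
\end{lemma}

\Pf
Choose representatives with $\xi_1x_1>0$. Then $\xi_3x_3>0$ and $\xi x<0$. The
circle $\gamma^t\alpha(x)$ meets $\beta(\xi)$, at a single point, exactly when
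$\xi\gamma^tx=0$. The function
$$
\lambda_2^{-t}\,\xi\gamma^tx=\xi_1x_1(\lambda_1/\lambda_2)^t+\xi_2x_2
+\xi_3x_3(\lambda_3/\lambda_2)^t
$$
is convex, is negative at $0$ and tends to $+\infty$ as $t\to+\infty$. It has one
positive zero, which is simple and so gives a transverse intersection.
\EPf

\section{Incompressible tori}\label{section:tori}

Here we prove Theorem \ref{thm:criterion}. A subgroup of finite index has the same
limit set, and contains a degenerate element if and only if $\Gamma$ does. A
manifold with an irreducible cover is irreducible. By (T3) we may therefore suppose
that $\Gamma$ is free of rank at least two. We prove the following more precise
statement.

\begin{thm}\label{thm:tori}
Let $\Gamma$ be a free Anosov subgroup of rank at least two. Then $M_\Gamma$ is
connected, orientable and irreducible. Moreover,
\begin{enumerate}
\item if $T\subset M_\Gamma$ is an incompressible torus, the image of $\pi_1(T)$ in
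$\Gamma$ is infinite cyclic and is generated by a degenerate element;
\item if $\Gamma$ has a degenerate element, then $\pi_1(M_\Gamma)$ contains $\Z^2$.
\end{enumerate}
\end{thm}

As $\pi_1(M_\Gamma)$ maps onto $\Gamma$, the first Betti number of $M_\Gamma$ is at
least two. So Theorem \ref{thm:criterion} follows from Theorem \ref{thm:tori} and
(T3). An abelian subgroup of $\Gamma$ is trivial or infinite cyclic, and Theorem
\ref{thm:tori} is thus the union of Propositions \ref{prop:trivial},
\ref{prop:cyclic} and \ref{prop:converse} below.

\subsection{Spheres, and tori with trivial holonomy}

\begin{prop}\label{prop:trivial}
The domain $\Omega$ is connected and irreducible, and contains no incompressible
torus.
\end{prop}

\Pf
The limit set is a Cantor set on which $\pi_\alpha$ and $\pi_\beta$ are injective.
So $X\setminus\Omega$ is the union of two circle bundles over Cantor sets. It has
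topological dimension one and does not separate $X$.

A sphere embedded in $\Omega$ bounds a ball in $X$. For $y\in\Lambda$, the bouquet
$B(y)$ is connected and misses the sphere. By Lemma \ref{lemma:bouquet} it lies
outside the ball. Hence the ball is contained in $\Omega$.

Let $T\subset\Omega$ be an embedded torus, and let $\gamma\in\Gamma$ be the square
of a non-trivial element. The manifold $\Omega_\gamma\supset\Omega$ is irreducible
and its fundamental group does not contain $\Z^2$. By (T1), $T$ bounds a solid
torus in $\Omega_\gamma$ or lies in a ball of $\Omega_\gamma$. In the first case
the solid torus is contained in $\Omega$, again by Lemma \ref{lemma:bouquet}. In
the second case $\pi_1(T)$ has trivial image in $\pi_1(X\setminus\beta(\xi_0))$,
where $\xi_0$ is the line of $\gamma^+$. By Proposition \ref{prop:free} of the
appendix, its image in $\pi_1(\Omega)$ is then free. In neither case is $T$
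incompressible in $\Omega$.
\EPf

\subsection{Tori with cyclic holonomy}

\begin{prop}\label{prop:cyclic}
Let $T\subset M_\Gamma$ be an incompressible torus such that the image of
$\pi_1(T)$ in $\Gamma$ is generated by $\gamma_0\neq1$. Then $\gamma_0$ is
degenerate.
\end{prop}

\Pf
Let $\gamma=\gamma_0^2$, which has positive eigenvalues. The torus $T$ lifts to
$\Omega/\gen{\gamma_0}$. The preimage of this lift in $\Omega/\gen\gamma$ is an
incompressible torus $T'$ whose fundamental group maps onto $\gen\gamma$. Now
$\Omega/\gen\gamma$ is the open subset of $\Sigma\times S^1$ obtained by removing
the images of the bouquets $B(y)$, $y\in\Lambda_\gamma$.

We claim that $T'$ is still incompressible in $\Sigma\times S^1$. It does not lie
in a ball, since $\pi_1(T')$ maps onto $\gen\gamma$. Suppose that it bounds a solid
torus. The components of the preimage of this solid torus in $\Omega_\gamma$ have
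abelian fundamental groups, so they contain no bouquet. Their boundaries lie in
$\Omega$, so they are disjoint from $B(y)$ for all $y\in\Lambda_\gamma$. The solid
torus is then contained in $\Omega/\gen\gamma$, a contradiction. The claim follows
from (T1).

By (T2), an ambient isotopy carries $T'$ to $c\times S^1$. We lift this isotopy to
$\Sigma\times\R$. It carries all the bouquets $B(y)$, $y\in\Lambda_\gamma$, into
$(\Sigma\setminus c)\times\R$.

Suppose that neither $\delta$ nor $\epsilon$ is constant on $\Lambda_\gamma$. We
have to prove condition 3 of Definition \ref{dfn:degenerate}. By Lemma
\ref{lemma:curves}, each of the curves $a^\pm$, $b^\pm$ is homotopic into
$\Sigma\setminus c$, and we may take $c=s$. Let $y=(x,\xi)\in\Lambda_\gamma$. After
the isotopy, $B(y)$ lies over one of the two sides of $s$, so that $a^{\delta(x)}$
and $b^{\epsilon(\xi)}$ are both homotopic into this side. In
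$H_1(\Sigma)=H_1(\Sigma^+)\oplus H_1(\Sigma^-)$, the classes of $a^+,b^-$ are
non-zero elements of the first summand, and those of $a^-,b^+$ are non-zero
elements of the second. Hence this side is $\Sigma^{\delta(x)}$, and
$\epsilon(\xi)=-\delta(x)$.

Let now $x$ be the point of $y\in\Lambda_\gamma$ and $\xi$ be the line of
$z\in\Lambda_\gamma$, with $\delta(x)=\epsilon(\xi)$. The isotopy carries $B(y)$
and $B(z)$ over opposite sides of $s$. So $y\neq z$, whence $\xi x\neq0$, and
$\lk(\alpha(x),\beta(\xi))=0$. Lemma \ref{lemma:link} gives
$(\xi x)\,\xi_1x_1>0$.
\EPf

\subsection{The torus of a degenerate element}

\begin{prop}\label{prop:converse}
If $\gamma\in\Gamma$ is degenerate, then $\pi_1(M_\Gamma)$ contains $\Z^2$.
\end{prop}

\Pf
Replacing $\gamma$ by its square, we suppose that its eigenvalues are positive. It
is enough to find a torus in $\Omega/\gen\gamma$ which is incompressible in
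$\Sigma\times S^1$. For a sign $\eta$, let $I^\eta$ be the open segment of points
$x$ with $x_2=0$ and $\delta(x)=\eta$. Then
$\pi_\alpha^{-1}(I^\eta)=a^\eta\times\R$. A line $\xi$ misses $I^\eta$ if
$\epsilon(\xi)=\eta$, and meets it once if $\epsilon(\xi)=-\eta$.

\medskip\noindent\emph{Conditions 1 and 2.}
Suppose that $\epsilon=\eta$ on $\Lambda_\gamma$. The image of $B(y)$ by
$\pi_\alpha$ is the line of $y$. So $a^\eta\times\R$ is contained in $\Omega$, and
$a^\eta\times S^1$ is the required torus. If $\delta=\eta$ on $\Lambda_\gamma$, we
take $b^\eta\times S^1$ instead.

\medskip\noindent\emph{Condition 3.}
Normalize the points with $\delta(x)=\eta$ by $x_1+\eta x_3=1$. They form the strip
$D^\eta=\{0<x_1<1\}$ of an affine plane, and $\gamma$ preserves convexity in this
strip. Define the strip $D_*^\eta$ of lines with $\epsilon(\xi)=\eta$ in the same
way. Let $Z^\eta\subset D^\eta$ and $L^\eta\subset D^\eta_*$ consist of the points
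and of the lines of flags of $\Lambda_\gamma$ which lie in these strips. Condition
3 says that $\xi x>0$ for $x\in Z^\eta$ and $\xi\in L^\eta$.

We first enlarge $Z^\eta$ and $L^\eta$ to convex polygons. Since $\Lambda_\gamma$
is closed in $\Omega_\gamma$, these two sets are the $\gen\gamma$-orbits of compact
sets $Z_0$ and $L_0$. We have
\begin{equation}\label{eq:positive}
\xi\gamma^nx=\lambda_1^n\xi_1x_1+\lambda_2^n\xi_2x_2+\lambda_3^n\xi_3x_3>0
\quad\mbox{for all }n\in\Z
\end{equation}
on $Z_0\times L_0$. On any compact subset of $D^\eta\times D_*^\eta$, this
inequality is automatic for $|n|$ large. So \eqref{eq:positive} holds on a
neighbourhood of $Z_0\times L_0$. We can therefore choose finite sets
$\Phi\subset D^\eta$ and $\Phi_*\subset D_*^\eta$, whose convex hulls contain $Z_0$
and $L_0$, such that \eqref{eq:positive} holds on $\Phi\times\Phi_*$.

The set $\gen\gamma\Phi$ accumulates only at the two endpoints of $I^\eta$. Take
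the convex hull of $\gen\gamma\Phi$ and these endpoints, and let $U^\eta$ be this
hull with the two endpoints removed. It is a convex $\gamma$-invariant locally
finite polygon in $D^\eta$ which contains $Z^\eta$ and $I^\eta$. Define
$V^\eta\subset D_*^\eta$ from $\Phi_*$ in the same way. Then $\xi x>0$ for all
$x\in U^\eta$ and $\xi\in V^\eta$. It follows that the two sets
$$
\tilde K^\eta=\pi_\alpha^{-1}(U^\eta)\cup\pi_\beta^{-1}(V^{-\eta}),\qquad\eta=\pm,
$$
are disjoint. They are closed in $\Omega_\gamma$ and invariant under $\gamma$. The
set $\tilde K^\eta$ contains $(a^\eta\cup b^{-\eta})\times\R$. Since
$\epsilon=-\delta$ on $\Lambda_\gamma$, it also contains the bouquets of all the
flags of $\Lambda_\gamma$ with $\delta=\eta$.

The two pieces of $\tilde K^+$ are circle bundles over convex sets. Their
intersection is contractible: sliding $x$ along $\xi$ to the point $\xi\cap I^+$
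retracts it by deformation onto a copy of $V^-$. So $\tilde K^+$ has the homotopy
type of a wedge of two circles. The quotient $K^+=\tilde K^+/\gen\gamma$ has the
homotopy type of a mapping torus of this wedge. It is therefore aspherical, with
$\chi(K^+)=0$.

The set $K^+$ is compact and semi-analytic, hence a polyhedron. Let $N$ be a
regular neighbourhood of it in $\Sigma\times S^1$, disjoint from
$\tilde K^-/\gen\gamma$. Then $\chi(\partial N)=2\chi(N)=0$. A sphere in
$\partial N$ would be null-homologous in the aspherical manifold $N$, and so would
be the whole boundary, which is impossible. Thus $\partial N$ is a union of tori.
These tori lie in $\Omega/\gen\gamma$. They also lie in $\Sigma_0\times S^1$, and
together they separate its two ends. Hence one of them projects with non-zero
degree onto $s\times S^1$, and this one is incompressible in $\Sigma\times S^1$.
\EPf

\section{Hyperbolic examples}\label{section:examples}

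\subsection{Groups generated by two rotations}\label{subsection:rotations}

Fix an odd integer $m\geq3$. Let $R\in\SO(3)$ be the rotation of angle $2\pi/m$
about $v=(1,0,1)$, and let $g_t=\diag(e^t,1,e^{-t})$. The rotation
$w(x_1,x_2,x_3)=(x_3,x_2,-x_1)$ exchanges $y^+$ and $y^-$, exchanges $H^+$ and
$H^-$, and conjugates $g_t$ to $g_{-t}$. Put $R'=wRw^{-1}$ and
$$
r=g_{-t}Rg_t,\qquad r'=g_tR'g_{-t}=wrw^{-1},\qquad\Gamma_m=\gen{r,r'}.
$$
The parameter $t$ will be taken large, depending on $m$.

\begin{prop}\label{prop:rotations}
For $t$ large, $\Gamma_m$ is an Anosov subgroup isomorphic to $\Z/m\Z*\Z/m\Z$. It
acts freely on $\Omega$, and the closed manifold $M_m=\Omega/\Gamma_m$ is
hyperbolic.
\end{prop}

The first assertion is a usual ping-pong argument (compare \cite{BPS,DK}). We
include it because we need to locate the limit set.

\medskip
\Pf
The rotation $R$ preserves the conic $x_2^2=2x_1x_3$, and $R'$ preserves the conic
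$x_2^2=-2x_1x_3$. The flags $y^+$ and $y^-$ are tangent to both conics. The flags
tangent to the first conic, other than $y^+$, are given by
\begin{equation}\label{eq:conic1}
x(u)=(\tfrac{u^2}{2},u,1),\quad\xi(u)=(1,-u,\tfrac{u^2}{2}),\qquad
\xi(u)x(u')=\tfrac12(u-u')^2 .
\end{equation}
Those tangent to the second conic, other than $y^-$, are given by
\begin{equation}\label{eq:conic2}
x(u)=(1,u,-\tfrac{u^2}{2}),\quad\xi(u)=(-\tfrac{u^2}{2},u,1),\qquad
\xi(u)x(u')=-\tfrac12(u-u')^2 .
\end{equation}
For $0<j<m$, the $R^jy^+$ are distinct flags of the form \eqref{eq:conic1}, and the
$R'^jy^-$ are distinct flags of the form \eqref{eq:conic2}. Fix small compact
neighbourhoods $O^\pm$ of $y^\pm$, independent of $t$, and put
$$
E_j^-=g_{-t}R^jO^+,\qquad E_j^+=g_tR'^jO^-,\qquad E^\pm=\bigcup_{0<j<m}E_j^\pm .
$$
The sets $E^\pm$ converge to $y^\pm$ as $t\to+\infty$. Normalize the flags of $E^-$
by $x_3=\xi_1=1$, and those of $E^+$ by $x_1=\xi_3=1$. With either normalization,
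$g_{\pm t}$ multiplies the pairings by positive numbers. So, if $O^\pm$ are small
and $t$ is large, two flags $(x,\xi)$ and $(x',\xi')$ satisfy
\begin{equation}\label{eq:pairings}
\begin{array}{ll}
\xi x'>0&\mbox{if they lie in $E_j^-$ and $E_k^-$ with $j\neq k$,}\\
\xi x'<0&\mbox{if they lie in $E_j^+$ and $E_k^+$ with $j\neq k$,}\\
\xi x'>0&\mbox{if one lies in $E^-$ and the other in $E^+$.}
\end{array}
\end{equation}
The first two lines come from \eqref{eq:conic1} and \eqref{eq:conic2}. In the third
line the pairing is close to $1$.

\medskip\noindent\emph{The group is Anosov.}
For $t$ large we have $g_tE^+\subset O^+$ and $g_{-t}E^-\subset O^-$, so that
\begin{equation}\label{eq:pingpong}
r^jE^+\subset E_j^-,\qquad r'^jE^-\subset E_j^+ .
\end{equation}
Hence $\Gamma_m=\gen r*\gen{r'}$. Up to a factor $g_{\pm t}$ on each side, a reduced
word $\gamma$ of length $k$ in the letters $r^j,r'^j$ is an alternating product of
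$k$ matrices of the forms $g_{-2t}R^j$ and $g_{2t}R'^j$. The third coordinate of
$R^je_1$ and the first coordinate of $R'^je_3$ are non-zero. Fix narrow cones about
$\R e_1$ and $\R e_3$. For $t$ large, $g_{-2t}R^j$ maps the first cone into the
second and $g_{2t}R'^j$ maps the second into the first. In both cases norms are
multiplied by at least $\kappa e^{2t}$, with $\kappa>0$ independent of $t$. So
$\sigma_1(\gamma)\geq e^{-2t}(\kappa e^{2t})^k$. On the other hand,
$\sigma_1(\gamma)\sigma_2(\gamma)=\|\gamma^{-1}\|\leq e^{2tk}$. Therefore
$$
\sigma_1(\gamma)/\sigma_2(\gamma)\geq e^{-4t}(\kappa^2e^{2t})^k,
$$
and $\Gamma_m$ is Anosov for $t$ large. The stabilizer of a point of $\Omega$ is
finite, so it is conjugate into $\gen r$ or $\gen{r'}$. It is trivial, because a
non-trivial rotation of odd order fixes no flag.

\medskip\noindent\emph{The limit set.}
The positive powers of an element $\gamma$ of infinite order all have the same
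first letter and the same last letter. If the first letter is $r^j$, then by
\eqref{eq:pingpong} they all map one of the sets $E^\pm$ into $r^jE^+$. As $E^\pm$
has non-empty interior, $\gamma^+\in r^jE^+$. Likewise, $\gamma^+\in r'^jE^-$ if
the first letter is $r'^j$. So $\Lambda$ meets every $E_j^\pm$, and
\begin{equation}\label{eq:limitset}
\Lambda\subset\gen rE^+,\qquad\Lambda\subset\gen{r'}E^- .
\end{equation}

\medskip\noindent\emph{No element is degenerate.}
Let $\gamma$ have infinite order. After conjugation, it begins with a power of $r$
and ends with a power of $r'$. So $\gamma^+=(x^+,\xi^+)\in E_j^-$ and
$\gamma^-=(x^-,\xi^-)\in E_k^+$ for some $j,k$. Take an eigenbasis of $\gamma$ with
first vector $x^+$ and last vector $x^-$. Since $\xi^+x^-$ and $\xi^-x^+$ are
positive, the signs attached to $\gamma$ are
$$
\delta(x)=\sign\big((\xi^-x)(\xi^+x)\big),\qquad
\epsilon(\xi)=\sign\big((\xi x^+)(\xi x^-)\big).
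$$
As $m\geq3$, there are flags $y\in\Lambda\cap E_{j'}^-$ with $j'\neq j$ and
$z\in\Lambda\cap E^+_{k'}$ with $k'\neq k$. By \eqref{eq:pairings}, we have
$(\delta,\epsilon)=(+,+)$ at $y$ and $(\delta,\epsilon)=(-,-)$ at $z$. This
excludes the three conditions of Definition \ref{dfn:degenerate}, and Theorem
\ref{thm:criterion} applies.
\EPf

The group $\Gamma_3$ has a free subgroup of rank two and index three. So hyperbolic
quotients already occur for free groups on two generators.

\subsection{Description by Dehn surgery}

We apply section \ref{section:surface} to the flow $g_t$. The manifold $M_m$ turns
out to be a gluing of two pieces of $X/\gen R$ along a surface of genus two, in the
spirit of \cite{FM}. This leads to the following description.

\begin{prop}\label{prop:surgery}
There are a six-component link $\mathcal L\subset X$, with meridians $\mu_i$, and
homology classes $\nu_i$ on its peripheral tori, with the following property. For
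every odd $m\geq3$ and for $t$ large, $M_m$ is obtained from $X$ by Dehn surgery on
$\mathcal L$ with slopes $\mu_i+(m-1)\nu_i$.
\end{prop}

\Pf
Let $S\simeq\R/2\pi\Z$ be the group of rotations about $v$. View $x$ and $\xi$ as
orthogonal unit vectors, and let $\zeta(x,\xi)$ be the orthogonal projection of
$(x\cdot v)x-(\xi\cdot v)\xi$ to $v^\perp$. The map $\zeta:X\to v^\perp$ is
$S$-equivariant, and $\zeta\cdot(1,0,-1)=f$. It vanishes exactly when $v$ is
parallel to $x$, to $\xi$ or to $x\times\xi$. So its zero set $P$ is the union of
three $S$-orbits contained in $\Sigma$.

By \eqref{eq:conic1}, the images of $y^+$ under $S$ are pairwise transverse. So
$B(y^+)$ embeds in $F=(X\setminus P)/S$. Since $f>0$ on $B(y^+)$, the argument of
$\zeta$ has a continuous real determination there. Extend it to a continuous
function $\psi$ on $F$. Then $\arg\zeta-\psi$ defines an $S$-equivariant
homeomorphism
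$$
X\setminus P\simeq F\times\R/2\pi\Z,
$$
independent of $m$, under which $B(y^+)\subset F\times\{0\}$. By Proposition
\ref{prop:section}, for $t$ large we have
\begin{equation}\label{eq:thin}
g_tH^+\subset F\times[-1/m,1/m].
\end{equation}

In particular the $m$ sets $r^jH^+$ are pairwise disjoint, and so are the $r'^jH^-$.
Put
$$
W=X\setminus\bigcup_{j=0}^{m-1}r^j\Int H^+\subset H^-,\qquad
W'=X\setminus\bigcup_{j=0}^{m-1}r'^j\Int H^-\subset H^+ .
$$
For $t$ large, the bouquets of the flags of $E^\pm$ lie in $\Int H^\pm$. So $W$ and
$W'$ are contained in $\Omega$, by \eqref{eq:limitset}. The compact manifolds
$W/\gen r$ and $W'/\gen{r'}$ both have boundary $\Sigma$, and the natural map
$$
W/\gen r\ \cup_\Sigma\ W'/\gen{r'}\longrightarrow M_m
$$
is a local homeomorphism, hence a covering. By induction on the length, an element
of $\Gamma_m\setminus\gen r$ maps $\Int W$ into some $r^j\Int H^+$ or
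$r'^j\Int H^-$ with $0<j<m$. These sets are disjoint from $W\cup W'$. So the
covering has degree one.

Now $(X\setminus P)/\gen R=F\times\R/\frac{2\pi}{m}\Z$. Choose a homeomorphism
$\R/\frac{2\pi}{m}\Z\to\R/2\pi\Z$ equal to the identity on $[-1/m,1/m]$. It
identifies $(X\setminus P)/\gen R$ with $X\setminus P$, and by \eqref{eq:thin} this
identification is the identity on $g_tH^+$. After applying $g_{-t}$, we see that
$W/\gen r$ is obtained from $H^-$ by Dehn surgery on $g_{-t}P$, the boundary
$\Sigma$ being unchanged. To find the slopes, consider the boundary of an
$S$-invariant tube about a component of $P$. Its homology has a basis formed by the
class $l$ of a curve in $F\times\{0\}$ and the class $o$ of an orbit. Write the
meridian as $\mu=pl+qo$. Since $\gen R$ acts freely on $X$, the curve $\mu$ projects
to a meridian in $X/\gen R$. Our identification sends this meridian to
$pl+mqo=\mu+(m-1)qo$.

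Applying $w$ gives the same description of $W'/\gen{r'}$. The proposition follows
with
$$
\mathcal L=(P\times\{-t\})\cup(wP\times\{t\})\subset\Sigma\times\R\subset X .
$$
Up to isotopy, this link and its peripheral classes do not depend on $t>0$.
\EPf

\noindent{\em Proof of Theorem \ref{thm:existence}}.
The manifolds $M_m$ are closed and hyperbolic and have flat path structures. Since
$X$ is a rational homology sphere, $H_1(X\setminus\mathcal L;\Q)$ has basis
$\mu_1,\dots,\mu_6$. In this basis the determinant of the six slopes is a
polynomial in $m$ which equals $1$ at $m=1$. So all but finitely many $M_m$ are
rational homology spheres. The finite group $H_1(M_m;\Z)$ then maps onto the
abelianization $(\Z/m\Z)^2$ of $\Gamma_m$. Hence infinitely many of these manifolds
are distinct.

Dehn filling does not increase the simplicial volume \cite[section 6.5]{Th2}, so
the volumes of the $M_m$ are bounded. A commensurability class contains only
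finitely many hyperbolic 3-manifolds of volume below a given bound (see \cite{Bo};
the non-arithmetic case rests on Margulis' theorem on commensurators). The theorem
follows.
\EPf

\subsection{Schottky groups}

Let $y_1^\pm,\dots,y_d^\pm$ be pairwise transverse flags, with $d\geq2$. Any two of
them define signs $\delta$ and $\epsilon$. We say that this pair is \emph{good} if
each of the five sets
\begin{equation}\label{eq:five}
\{\delta=+\},\quad\{\delta=-\},\quad\{\epsilon=+\},\quad\{\epsilon=-\},\quad
\{\delta=\epsilon\}
\end{equation}
contains one of the other $2d-2$ flags. Otherwise the pair is \emph{bad}.

\begin{prop}\label{prop:schottky}
Suppose that, for each $i$, one of the two flags $y_i^\pm$ belongs to no bad pair.
Let $h_i$ be loxodromic with $h_i^\pm=y_i^\pm$. For $n_1,\dots,n_d$ large enough,
$\Gamma=\gen{h_1^{n_1},\dots,h_d^{n_d}}$ is a free Anosov subgroup and $M_\Gamma$
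is hyperbolic.
\end{prop}

\Pf
For large exponents $\Gamma$ is a Schottky group, free of rank $d$ and Anosov
\cite[section 1.3]{MM}. Fix small disjoint neighbourhoods of the $2d$ flags. By
ping-pong, if the exponents are large, the attracting flag of a cyclically reduced
word lies in the neighbourhood of the attracting flag of its first letter. Its
repelling flag lies in the neighbourhood of the repelling flag of its last letter.
These are two distinct flags of our list, and the other $2d-2$ belong to
$\Lambda_\gamma$, where $\gamma$ is the word. Signs are locally constant, so
$\gamma$ is not degenerate if these two flags form a good pair.

Up to conjugation and inversion, a non-trivial element is a cyclically reduced word
containing a letter $h_i^{n_i}$. One of its cyclic permutations begins with this
letter and gives a pair containing $y_i^+$. One ends with this letter and gives a
pair containing $y_i^-$. One of these two pairs is good. So no element is
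degenerate, and Theorem \ref{thm:criterion} applies.
\EPf

\noindent{\em Proof of Theorem \ref{thm:random}}.
The $n=2d$ flags are almost surely pairwise transverse. We estimate the probability
that the hypothesis of Proposition \ref{prop:schottky} fails. For a pair of flags,
let $\theta\leq\pi/2$ be the angle between their lines $\ell$ and $\ell'$. Let
$\rho$ be the minimum of $\theta$ and of the distance between their points.

Each of the sets \eqref{eq:five} has measure at least $\kappa\rho$, for an absolute
constant $\kappa>0$. Indeed, $\ell$ and $\ell'$ cut $\R P^2$ into the two regions
$\{\delta=\pm\}$, of measures $\theta/\pi$ and $1-\theta/\pi$. The case of
$\epsilon$ is dual. For the last set, observe that $\ell$ and $\ell'$ cut a random
line $\xi$ into two arcs, and that $\delta=\epsilon(\xi)$ on one of them. The length
of each arc is at least the distance from $\xi\cap\ell$ to $\ell'$, and so at least
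$\sin\theta\,|\sin u|$, where $u$ is the distance from $\xi\cap\ell$ to
$\ell\cap\ell'$. As $u$ is uniformly distributed, the bound follows.

Fix one or two pairs among the $n$ flags, and condition on the flags involved. At
least $n-4$ flags remain, so a fixed pair is bad with conditional probability at
most $5e^{-\kappa(n-4)\rho}$. Two pairs, with parameters $\rho$ and $\rho'$, are
therefore both bad with conditional probability at most
$5e^{-\kappa(n-4)(\rho+\rho')/2}$.

The probability that $\rho\leq\tau$ is $O(\tau^2)$, so the expectation of
$e^{-\kappa(n-4)\rho/2}$ is $O(n^{-2})$. By $\SO(3)$-invariance, the law of $\rho$
given one flag of the pair does not depend on that flag. Hence $\rho$ and $\rho'$
are independent for distinct pairs, even if these share a flag. Thus one pair is
bad with probability $O(n^{-2})$, and two distinct pairs are both bad with
probability $O(n^{-4})$.

If the hypothesis fails at the index $i$, then either $\{y_i^+,y_i^-\}$ is bad, or
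there are two distinct bad pairs containing $y_i^+$ and $y_i^-$ respectively. The
total probability is at most $d\,\big(O(n^{-2})+n^2\,O(n^{-4})\big)=O(1/d)$.
\EPf

The hypothesis of Proposition \ref{prop:schottky} is open. The conjugates of a
loxodromic element of $\SL(3,\Z)$ by $\SL(3,\Q)$ have a dense set of pairs of fixed
flags, and each of them has a power in $\SL(3,\Z)$. So there are also closed
hyperbolic examples with holonomy in $\SL(3,\Z)$.

\subsection{Table of closed examples in the eight geometries}\label{subsection:table}

The following table proves Corollary \ref{cor:eight}. The four groups which appear
in it have cocompact lattices, and have flat left invariant path structures by the
tables of \cite{FMV}. We denote by $\mathcal U\simeq\R^3$ the set of flags
transverse to $y^-$, on which $g_1$ is a linear contraction towards $y^+$.

\begin{center}
\begin{tabular}{|l||l|}
\hline
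Geometry & Closed manifold with a flat path structure\\
\hline
$S^3$ & $X$\\
$S^2\times\R$ & $(\mathcal U\setminus\{y^+\})/\gen{g_1}$\\
$\R^3$ & a compact quotient of the Euclidean group (Bianchi VII$_0$)\\
Nil & a compact quotient of the Heisenberg group (Bianchi II)\\
Sol & a compact quotient of the Poincar\'e group (Bianchi VI$_0$)\\
$\widetilde{\SL}(2,\R)$ & a compact quotient of $\SL(2,\R)$ (Bianchi VIII)\\
$\mathbb H^2\times\R$ & $\Omega_{g_1}/\gen{g_1}=\Sigma\times S^1$\\
$\mathbb H^3$ & $M_m$, for $m\geq3$ odd\\
\hline
\end{tabular}
\end{center}

\section{Appendix}\label{section:appendix}

We prove here the statement used in Proposition \ref{prop:trivial}. No group action
is involved.

\begin{prop}\label{prop:free}
Let $\Lambda\subset X$ be a compact set of pairwise transverse flags, let
$(x_0,\xi_0)\in\Lambda$, and let $\Omega$ be the complement of the bouquets of the
flags of $\Lambda$. Put $X_0=X\setminus\beta(\xi_0)$. Then every finitely generated
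subgroup of the kernel of $\pi_1(\Omega)\to\pi_1(X_0)$ is free.
\end{prop}

\Pf
Let $\tilde X_0$ be the universal cover of $X_0$ and let $\hat\Omega$ be the
preimage of $\Omega$ in it. The kernel is the fundamental group of a component of
$\hat\Omega$. So it is enough to show that every compact set $C\subset\hat\Omega$
is contained in a subset of $\hat\Omega$ which has the homotopy type of a graph.

\medskip\noindent\emph{Coordinates.}
Let $q:X_0\to\xi_0\simeq S^1$ send $(x,\xi)$ to the point $\xi\cap\xi_0$. The
rotations about the pole of the line $\xi_0$ preserve $X_0$ and cover the rotations
of $\xi_0$. So $q$ is a fiber bundle. Its fibers are open annuli foliated by the
circles $\beta(\xi)$, and each circle $\alpha(x)$ with $x\notin\xi_0$ is a section.

Choose a small closed round disc $\Delta\subset\R P^2$ centered at $x_0$ such that
$\pi_\alpha^{-1}(\Delta)$ misses the projection of $C$. The compact set
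$Z_1=\pi_\alpha(\Lambda)\setminus\Int\Delta$ is disjoint from the line $\xi_0$, by
transversality. Modify the vector field of the rotations on a compact subset of
$X_0$, without changing its projection by $q$, so that it is tangent to $\alpha(x)$
for all $x\in Z_1$. The new field is complete. Its flow identifies $\tilde X_0$
with $\R^2\times\R$, in such a way that the horizontal planes cover the fibers of
$q$ and the preimage of $\pi_\alpha^{-1}(Z_1)$ is $Z\times\R$, for a closed set
$Z\subset\R^2$.

Let $J\subset\tilde X_0$ be the preimage of
$\pi_\alpha^{-1}(\Delta)\cup\pi_\beta^{-1}(\pi_\beta(\Lambda))$. It is closed, and
$$
C\subset\tilde X_0\setminus\big((Z\times\R)\cup J\big)\subset\hat\Omega .
$$
We claim that each point of $J$ lies in an unbounded connected subset of $J$
contained in a horizontal plane. A circle $\beta(\xi)$ is the core of a fiber of
$q$, so its lifts are unbounded horizontal curves. Consider now $(x,\xi)\in X_0$
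with $x\in\Delta$, and let $p=q(x,\xi)$. If $p\in\Delta$, slide $x$ to $p$ along
$\xi\cap\Delta$, and then turn $\xi$ about $p$ towards $\xi_0$. If $p\notin\Delta$,
move $x$ radially towards $x_0$, taking for $\xi$ the line through $x$ and $p$. In
both cases we get a half-open path in $\pi_\alpha^{-1}(\Delta)\cap q^{-1}(p)$ which
leaves every compact subset of $X_0$. This proves the claim.

\medskip\noindent\emph{A neighbourhood of $C$.}
Let $C_\tau$ and $J_\tau$ be the slices of $C$ and $J$ at height $\tau$, seen as
subsets of $\R^2$. Take a compact polygonal surface which is a neighbourhood of
$C_\tau$ and misses $J_\tau$, and fill in its holes. The result is a finite union
of disjoint closed discs, and by the claim it still misses $J_\tau$. The same discs
work for all nearby heights. By compactness, there are heights
$\tau_0<\dots<\tau_k$ and finite unions of disjoint polygonal discs
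$D_1,\dots,D_k$ such that $\bigcup_jD_j\times[\tau_{j-1},\tau_j]$ contains $C$ and
misses $J$.

Let $G\subset\R^2\setminus Z$ be a compact polyhedron containing the projection of
$C$ to $\R^2$. Put $D_{k+1}=\emptyset$, $G_j=D_j\cap G$ and
$$
A_j=\bigcup_{j\leq i\leq k}G_i\times[\tau_{i-1},\tau_i].
$$
Then $C\subset A_1\subset\hat\Omega$. It remains to see that $A_1$ has the homotopy
type of a graph.

Triangulate the plane so that $G_j$ and $D_{j+1}$ are subcomplexes. The complement
of $D_{j+1}$ is connected and unbounded. So each triangle of $G_j$ outside
$D_{j+1}$ is joined to a triangle outside $G_j$ by a chain of triangles which
crosses no edge of $D_{j+1}$. These triangles of $G_j$ can therefore be removed one
at a time, each by a collapse from a free edge not contained in $D_{j+1}$. Thus
$G_j$ collapses onto the union of $G_j\cap D_{j+1}=G_j\cap G_{j+1}$ and a graph.

Now $A_j$ retracts by deformation onto $(G_j\times\{\tau_j\})\cup A_{j+1}$, and
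hence onto a space obtained from $A_{j+1}$ by attaching cells of dimension at most
one. Since $A_{k+1}$ is empty, descending induction shows that every $A_j$ has the
homotopy type of a graph.
\EPf

\end{document}
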